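\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\LL{\mathcal{L}}
\newcommand\mm{\mathfrak{m}}
\newcommand\qf[1]{\langle #1\rangle}
\newcommand\chiq{\chi^{\mathrm{GW}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sign}{sign}

\title{Quadratic Euler characteristic of $T$-hypersurfaces}
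\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Itenberg and Bertrand, a real primitive $T$-hypersurface $Z$ satisfies $\chi(\RR Z)=\sigma(Z)$. We lift this equality of integers to an equality of quadratic forms. It holds in all dimensions, over every henselian valued field of characteristic different from $2$, whatever the residue characteristic. We then drop primitivity, and give a combinatorial formula for the quadratic Euler characteristic for every convex triangulation whose simplices have volumes prime to the residue characteristic. This last condition cannot be removed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A smooth projective variety $V$ over a field $K$ of characteristic different from $2$ has a \emph{quadratic} (or motivic) Euler characteristic $\chiq(V)$, which lies in the Grothendieck--Witt ring of quadratic forms over $K$ (see \cite{Lev}, \cite{LR}). Its rank is the usual Euler characteristic. For $K=\RR$ its signature is the Euler characteristic $\chi(\RR V)$ of the real part. Over other fields it carries a discriminant, a Hasse--Witt invariant and higher invariants, all of which vary with the equations of $V$.

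Viro's combinatorial patchworking builds a real hypersurface $Z$ of a toric variety, called a $T$-hypersurface, from a convex triangulation of a lattice polytope with signs at its vertices. When the triangulation is primitive, one has
\begin{equation}\label{eq:old}
\chi(\RR Z)=\sigma(Z),
\end{equation}
where $\sigma(Z)$ is the signature of the complex part. This is due to Itenberg \cite{Ite} for surfaces in $\PP^3$ and to Bertrand \cite{Ber} in general. It was extended to complete intersections by Bertrand and Bihan \cite{BB}, reproved by Renaudineau and Shaw \cite{RS}, and extended to nonsingular tropical limits of any codimension by Brugall\'e \cite{Bru} and by Rau, Renaudineau and Shaw \cite{RRS}. Brugall\'e, L\'opez de Medrano and Rau \cite{BLR} treated nonconvex triangulations. All these results compute an integer attached to a real part.

One can define $T$-hypersurfaces over any valued field. We prove that if $K$ is henselian, then every primitive $T$-hypersurface $Z$ over $K$ satisfies
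\begin{equation}\label{eq:new}
\chiq(Z)=\sum_{p,q}(-1)^{p+q}\,h^{p,q}(Z)\,\qf{-1}^p
\end{equation}
(Theorem~\ref{thm:prim}). In tropical terms, the only assumption is that the tropicalization of $Z$ is nonsingular. Residue characteristic $2$ is allowed, so the result applies to $\QQ_2$. Equality~\eqref{eq:old} is obtained from \eqref{eq:new} by taking signatures.

Our second result removes primitivity. Let $Z$ be defined by $\sum c_ux^u$, and assume only that the volumes of the simplices are prime to the residue characteristic. Then, modulo hyperbolic forms,
\[
\chiq(Z)=\sum_S\Big\langle\prod_{u\in S}c_u\Big\rangle\,\Phi_S .
\]
Here $S$ runs over the simplices having an even number of vertices whose sum is even, and the $\Phi_S$ are rational quadratic forms given by an explicit recursion on the triangulation (Theorem~\ref{thm:gen}). Without the assumption on volumes, the coefficients at the vertices do not determine $\chiq(Z)$. The results pass to complete intersections. We do not treat other varieties of higher codimension.

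On the quadratic side, Levine \cite{Lev} computed $\chiq$ for diagonal hypersurfaces. Levine, Pepin Lehalleur and Srinivas \cite{LPS} expressed it through the Jacobian ring for hypersurfaces of weighted projective spaces. Jaramillo Puentes and Pauli \cite{JP} computed quadratic multiplicities of zero-dimensional tropical intersections. In residue characteristic $0$, one should also be able to deduce \eqref{eq:new} from motivic nearby cycles (\cite{LPS}, \cite{Az}), following \cite{Bru}. That method specializes forms to the residue field. It therefore cannot distinguish $\qf{1+\epsilon}$ from $\qf{1}$ when $\val\epsilon>0$, whereas these forms may differ in residue characteristic $2$.

We count instead the zeros of a form $d\log x^m$ on $Z$, weighted by their Hessians. The unweighted count is known to give an Euler characteristic (see \cite{Huh}), and we prove a quadratic refinement of this fact. Locating critical points simplex by simplex is an idea of Shustin \cite{Shu}. In residue characteristic $2$ each Hessian may differ from its tropical approximation by a nonsquare, and we show that these errors cancel in the sum.

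\medskip
{\bf Organization of the material.} Section~\ref{sec:prel} contains the definitions and the known facts that we use. The two theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:appl} shows that the assumption on volumes is needed and gives applications. Three lemmas used only in residue characteristic $2$ are proved in the appendix (Section~\ref{sec:app}).

\section{Preliminaries}\label{sec:prel}

Throughout, $K$ is a field of characteristic different from $2$.

\subsection{Toric varieties}

Let $X$ be a nonsingular projective toric variety of dimension $d\ge1$, with character lattice $\ZZ^d$ and fan $\Sigma$. We identify a ray $\rho$ of $\Sigma$ with its primitive generator. A lattice polytope $\Delta\subset\RR^d$, of any dimension, is \emph{compatible} with $\Sigma$ if $y\mapsto\min_{u\in\Delta}y\cdot u$ is linear on each cone. Every lattice polytope is compatible with some such fan, and one may take $X=X_\Delta$ if $\Delta$ is nonsingular.

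A Laurent polynomial $f$ with Newton polytope $\Delta$ is then a section of a globally generated line bundle $L$, and defines a hypersurface $Z\subset X$. A cone $\gamma\in\Sigma$ determines an orbit closure $X_\gamma$ of dimension $d-\dim\gamma$ and a face $\Delta_\gamma$ of $\Delta$. The intersection $Z_\gamma=Z\cap X_\gamma$ is the hypersurface of $X_\gamma$ defined by the truncation of $f$ to $\Delta_\gamma$. For $m=(m_1,\dots,m_d)$ we put
\[
e_\gamma(m)=\prod_{\rho\subset\gamma}\rho\cdot m ,\qquad e_{\{0\}}(m)=1 .
\]

\subsection{Patchworking over a valued field}\label{sec:patch}

Let $\val$ be a henselian valuation on $K$, possibly trivial, with ring $\OO$, maximal ideal $\mm$ and residue field $k$. It extends uniquely to an algebraic closure $\overline K$. Let $f=\sum_{u\in\mathcal A}c_ux^u$, with $c_u\in K^*$, have Newton polytope $\Delta$. Let $\tau$ be a triangulation of $\Delta$ with vertices in $\mathcal A$. We identify a simplex with its set of vertices.

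\begin{defi}
We call $f$ a \emph{$T$-polynomial} for $\tau$, and $Z$ a \emph{$T$-hypersurface}, if the following holds for every maximal simplex $T$ of $\tau$: the affine function equal to $\val(c_u)$ at each $u\in T$ is strictly smaller than $\val(c_u)$ at all other $u\in\mathcal A$.
\end{defi}

In this case, for any $x\in(\overline K^*)^d$, the exponents $u$ minimizing $\val(c_ux^u)$ form a simplex of $\tau$. The definition is a finite system of strict homogeneous rational inequalities in the $\val(c_u)$. By Gordan's alternative it also has an integer solution $(\nu(u))$, so $\tau$ is convex. Viro's polynomials $\sum\pm t^{\nu(u)}x^u$ are $T$-polynomials over $\RR((t))$.

Put $\bar u=(u,1)\in\ZZ^{d+1}$. The \emph{volume} $\vol(s)$ of a simplex $s$ is the index of $\sum_{u\in s}\ZZ\bar u$ in its saturation. Let $N$ be the least common multiple of the volumes of the simplices of $\tau$. We call $\tau$, $f$ and $Z$ \emph{primitive} if $N=1$, and \emph{tame} if $N\ne0$ in $k$. Both properties pass to faces. For $\xi=(x,x_{d+1})$ in the torus of dimension $d+1$, put
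\[
\Psi(\xi)=\sum_{u\in\mathcal A}c_u\,\xi^{\bar u}\,\bar u
=x_{d+1}\Big(x_1\frac{\partial f}{\partial x_1},\dots,x_d\frac{\partial f}{\partial x_d},\,f\Big).
\]
If $f$ is tame, the vectors $\bar u$, $u\in s$, are linearly independent over $k$ for every simplex $s$. Hence
\begin{equation}\label{eq:val}
\min_i\val\Psi_i(\xi)=\min_u\val(c_u\xi^{\bar u}).
\end{equation}
In particular $\Psi$ never vanishes, and the same holds for all truncations of $f$. So a tame $T$-hypersurface is transversal to all orbits. It is smooth, and the $Z_\rho$ form a simple normal crossing divisor on it.

\subsection{Some facts about Witt rings}

We write $W(K)$ for the Witt ring and $\qf a$ for the form $ax^2$, so that $\qf{-a}=-\qf a$ in $W(K)$. For a finite \'etale $K$-algebra $A$ and $a\in A^*$, we write $\Tr_A\qf a$ for the form $x\mapsto\Tr_{A/K}(ax^2)$. The first three facts below are classical; for (W2) and (W3) see \cite[Chapter IV]{MH}.

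\smallskip
(W1) The map $W(K)\to W(K')$ is injective if $K'/K$ is purely transcendental, or is a union of extensions of odd degree (Springer). To check an identity in $W(K)$ we may thus assume that $K$ has no proper extension of odd degree. Then $K$ is perfect, and $K$ and $k$ are infinite.

\smallskip
(W2) A discrete valuation with uniformizer $\pi$ gives two additive residue maps to the Witt ring of symmetric bilinear forms of its residue field. For a unit $a$ with reduction $\tilde a$,
\[
\partial^1\qf a=\partial^2\qf{\pi a}=\qf{\tilde a},\qquad \partial^1\qf{\pi a}=\partial^2\qf a=0 .
\]
Iterating $\partial^1$ shows the following. If units $a_i$ of a regular local ring satisfy $\sum\qf{a_i}=0$ over the fraction field, then $\sum\qf{\tilde a_i}=0$ over the residue field.

\smallskip
(W3) The ring $W(\ZZ[1/N])$ is the subring of $W(\QQ)$ on which $\partial^2$ vanishes at all primes $p\nmid N$. The signature identifies $W(\ZZ)$ with $\ZZ$.

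\smallskip
(W4) (Residue theorem \cite{GHKS}.) Let $K$ be perfect, and let $\vartheta$ be a rational $1$-form on a smooth projective curve, nonzero on each component. At a closed point $P$ with uniformizer $\pi$, write $\vartheta=a\,\pi^r d\pi$ with $a$ a unit. Then the sum of the forms $\Tr_{K(P)}\qf{a(P)}$, over the points where $r$ is odd, is zero in $W(K)$.

\subsection{The quadratic Euler characteristic}

Let $V$ be smooth and projective of dimension $n$ over $K$, and $h^{p,q}=\dim H^q(V,\Omega^p)$. The class $\chiq(V)$ is determined by its rank $\sum(-1)^{p+q}h^{p,q}$ and by its image in $W(K)$, which we denote by $w(V)$. By Levine and Raksit \cite{LR}, $w(V)=0$ for $n$ odd, and for $n=2j$ it is the class of the cup product on $H^j(V,\Omega^j)$. One may take this as the definition. It commutes with field extensions. We also put
\[
\sigma(V)=\sum_p\chi(V,\Omega^p)=\sum_{p,q}(-1)^qh^{p,q}.
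\]
This integer vanishes for $n$ odd by Serre duality. Over $\CC$ it is the signature, by the Hodge index theorem.

Let $\LL$ be a line bundle and $\eta$ a section of $\Omega^1\otimes\LL^2$ on an open subset of $V$. With local coordinates and a local trivialization of $\LL$, write $\eta=\sum\eta_idx_i$. A zero $P$ is \emph{nondegenerate} if $J_P(\eta)=\det(\partial\eta_i/\partial x_j)(P)\neq0$. This determinant is well defined up to squares. If all zeros are nondegenerate, put
\[
\ind(\eta)=\sum_P\Tr_{K(P)}\qf{J_P(\eta)}\in W(K).
\]
For $n=0$ every point is a zero, with $J_P=1$. The next statement combines the Gauss--Bonnet formula of \cite{Lev} with the formulas given there for local indices and for Euler classes of dual and twisted bundles.

\begin{thm}[Levine]\label{thm:PH}
Let $K$ be perfect and $n$ even. If a global section $\eta$ of $\Omega^1_V\otimes\LL^2$ has only nondegenerate zeros, then $\ind(\eta)=w(V)$.
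\end{thm}

For $K=\RR$, the Poincar\'e--Hopf theorem then shows that the signature of $w(V)$ is $\chi(\RR V)$.

\section{$T$-hypersurfaces over henselian fields}\label{sec:main}

\subsection{Statement}

Let $K$ be a henselian valued field of characteristic different from $2$. Its residue field and value group are arbitrary.

\begin{thm}\label{thm:prim}
If $Z$ is a primitive $T$-hypersurface over $K$ in a nonsingular projective toric variety, then
\[
w(Z)=\sigma(Z)\,\qf1\qquad\text{in }W(K).
\]
Equivalently, $\chiq(Z)=\sum_{p,q}(-1)^{p+q}h^{p,q}(Z)\qf{-1}^p$.
\end{thm}

If $d$ is even, then $w(Z)=0$ and $\sigma(Z)=0$ for any smooth hypersurface. \emph{For the rest of this section $d$ is odd.}

A simplex $S$ of $\tau$, possibly empty, is \emph{even} if $\sum_{u\in S}\bar u\in2\ZZ^{d+1}$. Put $c_S=\prod_{u\in S}c_u$. From now on $T$ always denotes a $d$-dimensional simplex of $\tau$; there is none if $\dim\Delta<d$. Define linear forms $b^T_u(m)$ by
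\[
(m,0)=\sum_{u\in T}b^T_u(m)\,\bar u .
\]
The \emph{weight} of an even simplex $S$ is defined by induction on $d$:
\begin{equation}\label{eq:weight}
\Phi_S=-\sum_{T\supset S}\Big\langle\vol(T)\prod_{u\in T\setminus S}b^T_u(m)\Big\rangle-\sum_{\gamma}\qf{e_\gamma(m)}\,\Phi^\gamma_S .
\end{equation}
The last sum is over the nonzero cones $\gamma$ of even dimension with $S\subset\Delta_\gamma$, and $\Phi_S^\gamma$ is the weight of $S$ for the triangulated polytope $\Delta_\gamma$ and the variety $X_\gamma$. Part (a) of the next theorem shows that this definition makes sense.

\begin{thm}\label{thm:gen}
Let $\tau$ be any convex triangulation of $\Delta$.
\begin{enumerate}
\item[(a)] The right-hand side of \eqref{eq:weight}, a priori in $W(\QQ(m_1,\dots,m_d))$, lies in the subring $W(\ZZ[1/N])$.
\item[(b)] Every tame $T$-hypersurface $Z$ over $K$ with triangulation $\tau$ satisfies
\[
w(Z)=\sum_{S\ \mathrm{even}}\qf{c_S}\,\Phi_S\qquad\text{in }W(K).
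\]
\end{enumerate}
\end{thm}

\begin{rem}
By (a) and (W2), one computes $\Phi_S$ by evaluating \eqref{eq:weight} at any $m\in\QQ^d$ at which none of the linear forms vanishes. If all volumes are odd, the only even simplex is the empty one, and $w(Z)$ does not depend on the coefficients.
\end{rem}

\subsection{Zeros of logarithmic forms}

The first step does not involve a valuation.

\begin{prop}\label{prop:log}
Let $V$ be smooth and projective of even dimension $n$ over $K$. Let $D=D_1+\dots+D_r$ be a simple normal crossing divisor, with each $D_i$ smooth. Let $\omega$ be a global section of $\Omega^1_V(\log D)$ whose residue along $D_i$ is a constant $a_i\in K^*$, and whose zeros in $V\setminus D$ are nondegenerate. Then
\[
\ind(\omega|_{V\setminus D})=\sum_{|I|\ \mathrm{even}}\qf{a_I}\,w(D_I),
\]
where $a_I=\prod_{i\in I}a_i$, $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=V$.
\end{prop}

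\begin{proof}
By (W1) we may assume $K$ infinite and perfect. For $n=0$ this is Theorem~\ref{thm:PH}, so let $n\ge2$. Choose $\LL$ such that the global sections of $\Omega^1\otimes\LL^2$ generate $1$-jets at every point. A dimension count then shows, in any characteristic, that a general section is transversal to a given smooth subvariety of the total space. So there is a section $\eta$ with the following properties.
\begin{enumerate}
\item[(i)] For every $I$, the pull-back $\eta|_{D_I}$ has only nondegenerate zeros, and none lies on a $D_i$ with $i\notin I$.
\item[(ii)] The section $\eta$ does not vanish at the zeros of $\omega$. Away from these zeros and from $D$, it is transversal to the line subbundle $\omega\otimes\LL^2$.
\end{enumerate}
Complete the total space of $\LL^2$ to a $\PP^1$-bundle, with fibre coordinate $\lambda$. Let $C$ be the closed subscheme defined by the equation $\eta=\lambda\omega$ in $\Omega^1(\log D)\otimes\LL^2$, read as $\omega=\lambda^{-1}\eta$ near $\lambda=\infty$. Taking residues shows that $\lambda=0$ at every point of $C$ above $D$.

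Where $\lambda\ne0,\infty$, the scheme $C$ is a smooth curve by (ii). Write there $\eta-\lambda\omega=\sum G_idx_i$, and define a nowhere vanishing $1$-form $\vartheta$ on $C$ by
\[
\lambda\,\vartheta\wedge dG_1\wedge\dots\wedge dG_n=d\lambda\wedge dx_1\wedge\dots\wedge dx_n .
\]
A change of coordinates with Jacobian $g$ multiplies $\vartheta$ by $g^2$. A change of trivialization of $\LL$ multiplies $\lambda$ and the $G_i$ by some $g^2$, hence $\vartheta$ by $g^{-2n}$. So $\vartheta$ is well defined up to squares. Where $\lambda$ is a local coordinate on $C$ we have
\[
\vartheta=\frac{d\lambda}{\lambda\,\det(\partial G_i/\partial x_j)} .
\]
We now check that $C$ is smooth at the remaining points, and compute their contributions to (W4).

\emph{Points with $\lambda=\infty$.} They lie above the zeros $P$ of $\omega$. As $P$ is nondegenerate, $C$ is smooth there, with uniformizer $\pi=1/\lambda$. The leading term of $\vartheta$ is $-\pi^{n-1}d\pi/J_P(\omega)$. Since $n-1$ is odd, these points contribute $-\ind(\omega|_{V\setminus D})$.

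\emph{Points with $\lambda=0$.} Let $P\in V$ and $I=\{i: P\in D_i\}$. Then $(P,0)\in C$ if and only if $P$ is a zero of $\eta|_{D_I}$. Choose coordinates such that $D_i=\{x_i=0\}$ for $i\in I$, and write
\[
\eta=\sum_j\eta_j\,dx_j,\qquad \omega=\sum_{i\in I}\omega_i\frac{dx_i}{x_i}+\sum_{j\notin I}\omega_j\,dx_j .
\]
For $i\in I$ we have $\omega_i(P)=a_i$, and $\eta_i(P)\ne0$ by (i) applied to $I\setminus\{i\}$. The equations of $C$ are
\[
F_i=x_i\eta_i-\lambda\omega_i\quad(i\in I),\qquad F_j=\eta_j-\lambda\omega_j\quad(j\notin I).
\]
At $(P,0)$ the determinant $\det(\partial F/\partial x)$ equals $J_P(\eta|_{D_I})\prod_{i\in I}\eta_i(P)\neq0$. So $C$ is smooth there, with uniformizer $\lambda$. On $C$ we have $x_i=\lambda\omega_i/\eta_i$ for $i\in I$, and $\det(\partial G/\partial x)=\det(\partial F/\partial x)/\prod_{i\in I}x_i$. The leading term of $\vartheta$ is therefore
\[
\frac{a_I}{J_P(\eta|_{D_I})\prod_{i\in I}\eta_i(P)^2}\;\lambda^{|I|-1}d\lambda .
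\]
The points with a given $I$ contribute nothing if $|I|$ is odd. If $|I|$ is even they contribute $\qf{a_I}\ind(\eta|_{D_I})$, which is $\qf{a_I}w(D_I)$ by Theorem~\ref{thm:PH}. By (W4) the sum of all contributions is zero.
\end{proof}

\subsection{Zeros of $d\log x^m$ on a $T$-hypersurface}

Let $f$ be a tame $T$-polynomial. Call $m\in\OO^d$ \emph{admissible} if all the $\rho\cdot m$ are units and if, for every simplex $s$ of dimension less than $d$, the reduction of $(m,0)$ is not in the $k$-span of the $\bar u$, $u\in s$. All the $b^T_u=b^T_u(m)$ are then units. These conditions exclude finitely many proper subspaces of $k^d$. So if $k$ is infinite, there is an admissible $m$ whose coordinates are squares.

Fix an admissible $m$, and let $A$ be the coordinate ring of the fibre $\Psi^{-1}(m,0)$. Put
\[
z_u=c_u\xi^{\bar u}\in A,\qquad H=\sum_{u\in\mathcal A}z_u\,\bar u\,\bar u^t .
\]
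The matrix $H$ is the Jacobian of $\Psi$ in logarithmic coordinates. For each $T$ put
\[
A_T=K[\xi^{\pm1}]\big/\big(c_u\xi^{\bar u}-b^T_u\big)_{u\in T},\qquad H_T=\sum_{u\in T}b^T_u\,\bar u\,\bar u^t .
\]
The algebra $A_T$ is \'etale of dimension $\vol(T)$, and $\det H_T=\vol(T)^2\prod_{u\in T}b^T_u$ is a unit.

\begin{lem}\label{lem:crit}
There is an isomorphism $A\simeq\prod_TA_T$ with the following property. In each field factor of $A_T$ the $z_u$ are integral and, modulo the maximal ideal, $z_u\equiv b_u^T$ for $u\in T$ and $z_u\equiv0$ for $u\notin T$.
\end{lem}

\begin{proof}
Let $\xi$ be a $\overline K$-point of $A$. By \eqref{eq:val}, the least valuation of the $z_u$ is $0$. It is attained on a simplex, which by admissibility is a $d$-simplex $T$. The stated congruences follow. In particular $H\equiv H_T$ is invertible, so $A$ is \'etale. The group of units of $\overline K$ congruent to $1$ is uniquely divisible by $\vol(T)$. Hence $\xi=\xi_0y$ for a unique point $\xi_0$ of $A_T$ and a unique $y\equiv(1,\dots,1)$.

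Conversely, let $\xi_0$ be a point of $A_T$. As $f$ is a $T$-polynomial, $\val(c_u\xi_0^{\bar u})>0$ for $u\notin T$. So the system $\Psi(\xi_0y)=(m,0)$ has integral coefficients, and $(1,\dots,1)$ solves its reduction, with invertible Jacobian $H_T$. By Hensel's lemma it has exactly one solution $y\equiv(1,\dots,1)$. Thus $\xi\mapsto(T,\xi_0)$ is a bijection. It is Galois equivariant because the valuation of $\overline K$ is Galois invariant.
\end{proof}

\begin{lem}\label{lem:hess}
Assume that $\operatorname{char}k\ne2$, or that the coordinates of $m$ are squares. Then
\[
\Tr_A\qf{\det H}=\sum_T\qf{\det H_T}\Tr_{A_T}\qf1\qquad\text{in }W(K).
\]
\end{lem}

\begin{proof}
We may assume $\dim\Delta=d$. Let $z_u'\in A$ be equal, on the factor $A_T$, to $b_u^T$ if $u\in T$ and to $0$ otherwise. We mark with a prime every quantity obtained by replacing the $z_u$ by the $z'_u$. Thus $H'=H_T$ on $A_T$. With $h=\det H$, we must show that $\Tr_A\qf h=\Tr_A\qf{h'}$. By Lemma~\ref{lem:crit}, $h/h'\equiv1$ in each field factor. If $\operatorname{char}k\neq2$ this ratio is a square, and we are done.

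Let $\operatorname{char}k=2$. Then $\operatorname{char}K=0$ and all volumes are odd. By (W1) assume that $K$ has no proper extension of odd degree. Then $A_T$, having odd dimension, has a $K$-point. It is therefore isomorphic to the group algebra of $\ZZ^{d+1}/\sum_{u\in T}\ZZ\bar u$, a group of odd order. Hence the integral closure $A^\circ$ of $\OO$ in $A$ is finite \'etale over $\OO$, and $z_u\equiv z'_u$ modulo $\mm A^\circ$.

Write $(m,0)=(\mu_1^2,\dots,\mu_{d+1}^2)$. Since $\sum z_u\bar u=(m,0)$, we have
\[
H_{ii}-\mu_i^2=2\sum_u\binom{\bar u_i}{2}z_u .
\]
So $H=B+B^t+\mu\mu^t$, where $B$ is upper triangular, with $B_{ii}=\sum_u\binom{\bar u_i}{2}z_u$ and $B_{ij}=H_{ij}-\mu_i\mu_j$ for $i<j$. The same holds for $H'$, and $B\equiv B'$ modulo $\mm A^\circ$. The size $d+1$ of these matrices is even. By Lemma~\ref{lem:det} of the appendix,
\[
\det(B+B^t)=\varepsilon P^2+4Q,\qquad h=\varepsilon P^2+4Q+2R,
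\]
where $\varepsilon=(-1)^{(d+1)/2}$ and $P,Q,R$ are universal integer polynomials in $B$ and $\mu$. As $h$ is a unit and $2\in\mm$, the element $P$ is a unit. Put $a=\varepsilon P^2/h$, so that $\qf h=\qf{\varepsilon a}$. Using $\det(H-\mu\mu^t)=h\,(1-\mu^tH^{-1}\mu)$, we get two expressions for $a$:
\[
a=1-2\,\frac{R+2Q}{h},\qquad a=1-\mu^tH^{-1}\mu-\frac{4Q}{h}.
\]
The first shows that $a=1+2y$ and $a'=1+2y'$, with $y\equiv y'$ modulo $\mm A^\circ$. By Lemma~\ref{lem:vieta} of the appendix, $\mu^tH^{-1}\mu$ and $\mu^tH'^{-1}\mu$ have the same trace from $A$ to $K$. So the second expression shows that $\Tr a\equiv\Tr a'$ modulo $4\mm$. Lemma~\ref{lem:rigid} of the appendix now gives $\Tr_A\qf a=\Tr_A\qf{a'}$.
\end{proof}

\begin{prop}\label{prop:main}
Let $Z$ be a tame $T$-hypersurface and let $m$ be admissible, with square coordinates if $\operatorname{char}k=2$. Then
\[
\sum_{\dim\gamma\ \mathrm{even}}\qf{e_\gamma(m)}\,w(Z_\gamma)
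=-\sum_T\ \sum_{\substack{S\subset T\\ S\ \mathrm{even}}}\Big\langle\vol(T)\,c_S\prod_{u\in T\setminus S}b^T_u(m)\Big\rangle .
\]
\end{prop}

\begin{proof}
Let $\omega$ be the restriction of $\sum m_i\,dx_i/x_i$ to $Z$. Its residue along $Z_\rho$ is $\rho\cdot m\neq0$. A point $x$ of $Z$ in the torus is a zero of $\omega$ if and only if $\sum m_i\,dx_i/x_i=x_{d+1}\,df$ at $x$ for some scalar $x_{d+1}$, which is then unique and nonzero. So the zeros of $\omega$ are the points of $A$.

At such a point $H=\left(\begin{smallmatrix}H_1&m\\ m^t&0\end{smallmatrix}\right)$ for a $d\times d$ matrix $H_1$. Treating $x_{d+1}$ as a constant, $\omega$ is also the restriction of $\sum m_i\,dx_i/x_i-x_{d+1}\,df$. This form vanishes at $x$, with derivative $-H_1$ in logarithmic coordinates, and the tangent space of $Z$ is $m^\perp$. Up to squares, $\det H=-\det(H_1|_{m^\perp})$. Since $d-1$ is even, $J_x(\omega)=-\det H$ up to squares. So the zeros are nondegenerate, and by Proposition~\ref{prop:log} the left-hand side equals $-\Tr_A\qf{\det H}$.

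By Lemma~\ref{lem:hess} it remains to compute $\Tr_{A_T}\qf1$. Let $G=\ZZ^{d+1}/\sum_{u\in T}\ZZ\bar u$. The monomials $\xi^g$, with $g$ running over representatives of $G$, form a basis of $A_T$, and $\Tr(\xi^{g_1+g_2})=0$ unless $g_1+g_2=0$ in $G$. Each pair $\{g,-g\}$ with $2g\ne0$ spans a hyperbolic plane. The elements with $2g=0$ are represented by $\frac12\sum_{u\in S}\bar u$, one for each even $S\subset T$. Therefore
\[
\Tr_{A_T}\qf1=\sum_{S\subset T\ \mathrm{even}}\Big\langle\vol(T)\prod_{u\in S}b^T_u/c_u\Big\rangle .
\]
Multiplying by $\qf{\det H_T}=\qf{\prod_{u\in T}b^T_u}$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}

We argue by induction on the odd integer $d$. Denote the right-hand side of \eqref{eq:weight} by $\Phi_S(m)$. Applying (b) to the $Z_\gamma$ with $\gamma\ne\{0\}$, Proposition~\ref{prop:main} becomes
\begin{equation}\label{eq:step}
w(Z)=\sum_{S\ \mathrm{even}}\qf{c_S}\,\Phi_S(m).
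\end{equation}

(a) Take an indeterminate $a_u$ for each vertex of $\tau$, and $\nu$ as in Section~\ref{sec:patch}. Let $Z$ be defined over $\QQ(a)((t))$ by $\sum a_ut^{2\nu(u)}x^u$. Over $\QQ(m,a)((t))$ the vector of indeterminates $m$ is admissible, so \eqref{eq:step} holds there, with $\qf{c_S}=\qf{\prod_{u\in S}a_u}$. Fix $S$. Apply $\partial^1$ at $t=0$, and then successively $\partial^2$ at $a_u=0$ for $u\in S$ and $\partial^1$ at $a_u=0$ for $u\notin S$. The right-hand side of \eqref{eq:step} becomes $\Phi_S(m)$. These operations commute with the extension of constants from $\QQ$ to $\QQ(m)$, and the left-hand side is defined over $\QQ(a)((t))$. Hence $\Phi_S(m)$ comes from an element $\Phi_S\in W(\QQ)$, which is unique by (W1).

Let $p\nmid N$ be a prime, and extend the $p$-adic valuation to the Gauss valuation of $\QQ(m)$. Each $\rho\cdot m$ is a unit, as $\rho$ is primitive. Each $b_u^T(m)$ is a unit, as its coefficients lie in $\ZZ[1/N]$ and it takes the value $1$ on $u-v$ for any other vertex $v$ of $T$. By induction $\partial^2\Phi_S^\gamma=0$. So $\partial^2\Phi_S$ vanishes in $W(\FF_p(m))$, hence in $W(\FF_p)$; for $p=2$ this last group is detected by the parity of the rank. By (W3), $\Phi_S\in W(\ZZ[1/N])$.

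(b) By (W1) we may assume $k$ infinite, and choose an admissible $m\in\OO^d$ with square coordinates. Localize $\ZZ[1/2N][m_1,\dots,m_d]$ at the kernel of the evaluation map to $K$. Over this regular local ring, all terms of \eqref{eq:weight} are represented by diagonal forms with unit entries. By (W2), $\Phi_S(m)=\Phi_S$ in $W(K)$, and \eqref{eq:step} is the desired formula. \qed

\subsection{Proof of Theorem~\ref{thm:prim}}

Here $N=1$, and only the empty simplex is even. By Theorem~\ref{thm:gen}, $w(Z)$ is the image of $\Phi_\emptyset\in W(\ZZ)=\Z\!\!\!\!\phantom{Z}$, so it is an integer multiple of $\qf1$. This integer is the signature of \eqref{eq:weight} at a general $m\in\QQ^d$. By induction on $d$, it remains to show that $\sigma$ obeys the same recursion. The computation follows the method of Danilov and Khovanskii \cite{DK}.

\begin{lem}
If $Z$ is primitive and $m\in\QQ^d$ is general, then
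\[
\sum_{\dim\gamma\ \mathrm{even}}\sign(e_\gamma(m))\,\sigma(Z_\gamma)=-\sum_T(-1)^{i(T)},
\]
where $i(T)$ is the number of $u\in T$ with $b_u^T(m)<0$.
\end{lem}

\begin{proof}
Let $B_\pm$ be the sum of the toric divisors $X_\rho$ with $\pm\rho\cdot m>0$, and let $D=\sum Z_\rho$. Put
\[
\Theta(y)=\sum_p\chi\big(Z,\Omega^p_Z(\log D)(-B_+)\big)\,y^p .
\]
For $D'=D-Z_\rho$ there are the usual exact sequences
\begin{gather*}
0\to\Omega^p_Z(\log D)(-Z_\rho)\to\Omega^p_Z(\log D')\to\Omega^p_{Z_\rho}(\log D')\to0,\\
0\to\Omega^p_Z(\log D')\to\Omega^p_Z(\log D)\to\Omega^{p-1}_{Z_\rho}(\log D')\to0 .
\end{gather*}
Remove the components of $D$ one at a time, using the first sequence if $\rho\cdot m>0$ and the second otherwise. This gives
\[
\Theta(1)=\sum_\gamma(-1)^{\dim\gamma}\sign(e_\gamma(m))\,\sigma(Z_\gamma).
\]
Since $\sigma(Z_\gamma)=0$ when $\dim\gamma$ is odd, $\Theta(1)$ is the left-hand side of the lemma.

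On the other hand, $\Omega^1_X(\log(B_++B_-))$ is trivial and $Z$ is transversal to the orbits. So $\Omega^1_Z(\log D)$ is the quotient of a trivial bundle of rank $d$ by $L^{-1}|_Z$. Put $l_j=\chi(X,L^j(-B_-))$. By Serre duality $\chi(X,L^{-j}(-B_+))=-l_j$. Thus, as power series,
\[
\Theta(y)=-(1+y)^d\sum_{j\ge0}(l_j-l_{j+1})(-y)^j .
\]
For a small rational $\epsilon>0$, the bundle $L^j(-B_-)$ is the round-down of the nef $\QQ$-divisor with polytope $j\Delta-\epsilon m$. Such a round-down has no higher cohomology \cite[Section 9.3]{CLS}, and its Euler characteristic does not depend on the field. So $l_j$ is the number of lattice points in $j\Delta-\epsilon m$; in particular $l_0=0$. As $m$ is general, each such point $v$ lies in exactly one $jT-\epsilon m$. As $T$ is primitive, this means that $(v,j)=\sum_{u\in T}n_u\bar u$ with integers $n_u\geq0$, and $n_u\ge1$ whenever $b^T_u(m)<0$. Hence
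\[
\sum_jl_j(-y)^j=\sum_T\frac{(-y)^{i(T)}}{(1+y)^{d+1}},
\qquad
\Theta(y)=-\sum_T(-1)^{i(T)}y^{i(T)-1}.
\]
Setting $y=1$ proves the lemma, and with it Theorem~\ref{thm:prim}.
\end{proof}

\section{Examples and applications}\label{sec:appl}

\subsection{Triangulations which are not tame}

\begin{prop}
For every prime $p$, there are two smooth $T$-hypersurfaces over $\QQ_p$ with the same triangulation, with $N=p$, and with the same coefficients at the vertices, whose classes $w$ are different.
\end{prop}

\begin{proof}
Take $d=1$ and the trivial triangulation of $[0,p]$. Then $w(Z)$ is the trace form of $\QQ_p[x]/(f)$, whose determinant is the discriminant of $f$. For $p$ odd and $b\in\ZZ_p$, the discriminant of $x^p+pbx+1$ is $\pm p^p(1+(p-1)^{p-1}b^p)$. The last factor is $1$ for $b=0$, and is not a square if $1+b$ is a nonresidue modulo $p$. For $p=2$ take $x^2+3$ and $x^2+2x+3$, with discriminants $-12$ and $-8$.
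\end{proof}

\subsection{Viro polynomials}

Close enough to the tropical limit, the formula holds over $\QQ_p$ for every triangulation, and also over $\RR$.

\begin{cor}\label{cor:viro}
Let $F$ be a field which is complete for a nontrivial absolute value and in which $2N\ne0$. Let $f_t=\sum a_ut^{\nu(u)}x^u$, with $a_u\in F^*$, be a $T$-polynomial for the $t$-adic valuation. For all sufficiently small $t\in F^*$, the conclusions of Theorem~\ref{thm:gen}(b) and, in the primitive case, of Theorem~\ref{thm:prim} hold in $W(F)$ for the hypersurface $Z_t$ defined by $f_t$.
\end{cor}

\begin{proof}
By generic base change, the cup product form of the generic fibre has a Gram matrix over $F(t)$ which specializes to that of $Z_t$ for all but finitely many $t$. The field of convergent Laurent series over $F$ is henselian for the $t$-adic valuation, with residue field $F$, so the theorems apply to it. They give an isometry, after adding hyperbolic planes, whose matrix has convergent entries. Evaluate this matrix at $t$.
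\end{proof}

For $F=\RR$ and $\tau$ primitive, taking signatures gives $\chi(\RR Z_t)=\sigma(Z_t)$. This is the main theorem of \cite{Ber}, which was not used above.

\subsection{Two computations}

A quartic surface $Z\subset\PP^3$ has $\sigma(Z)=-16$, and $8\qf1=0$ in $W(\QQ_p)$ for all $p$. So if $Z$ is defined over $\QQ_p$ and has nonsingular tropicalization, the cup product on the $20$-dimensional space $H^1(Z,\Omega^1)$ is hyperbolic. This includes $p=2$.

For the trivial valuation, Theorem~\ref{thm:gen} applies to every polynomial whose exponents are the vertices of a simplex, over any field in which $2N\neq0$. Take $\sum_{i=0}^dc_ix_i^\delta$ in $\PP^d$, with $d$ odd. With $m_0=-m_1-\dots-m_d$, the forms $\rho\cdot m$ are the $m_i$, and the forms $b_u^T$ are the $m_i/\delta$. Comparing \eqref{eq:weight} with the case $\delta=1$ gives $\Phi_\emptyset=\qf\delta$. If $\delta$ is even, every face with an even number of vertices is even. By induction, the whole simplex has weight $-\qf\delta$ and the other nonempty even faces have weight $0$. Hence $w(Z)=\qf\delta$ for $\delta$ odd, and $w(Z)=\qf\delta-\qf{\delta c_0\cdots c_d}$ for $\delta$ even. This agrees with Levine's computation \cite{Lev}.

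\subsection{Complete intersections}

Let $f_1,\dots,f_r$, with $r\geq 2$, have Newton polytopes compatible with $\Sigma$. They are sections of line bundles $L_1,\dots,L_r$ on $X$. Let $Y\subset X$ be their common zero scheme. Following \cite{BB}, consider the Cayley polynomial
\[
f=y_1f_1+\dots+y_{r-1}f_{r-1}+f_r .
\]
It defines a hypersurface $Z$ in the toric $\PP^{r-1}$-bundle $\PP(L_1\oplus\dots\oplus L_r)$.

\begin{cor}
If $f$ is a tame $T$-polynomial, then $Y$ is smooth and
\[
w(Y)=(-1)^{r-1}\big(w(Z)-\sigma(\PP^{r-2})\sigma(X)\qf1\big),
\]
where $w(Z)$ is given by Theorem~\ref{thm:gen} if $\dim Z$ is even, and is zero otherwise. If $f$ is primitive, then $w(Y)=\sigma(Y)\qf1$.
\end{cor}

\begin{proof}
A linear relation between the $df_i$ at a point of $Y$ would give a singular point of $Z$. So $Y$ is smooth of codimension $r$, or empty. The map $Z\to X$ is a Zariski locally trivial $\PP^{r-1}$-bundle over $Y$ and $\PP^{r-2}$-bundle over $X\setminus Y$. By \cite{Lev}, $\chiq$ is multiplicative in such bundles, and $\chiq(V)=\chiq(V\setminus V')+\qf{-1}^c\chiq(V')$ for a smooth closed subvariety $V'$ of codimension $c$. This gives
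\[
w(Z)=w(\PP^{r-2})\,w(X)+(-1)^{r-1}w(Y).
\]
Any nonsingular projective toric variety $X'$ is the primitive $T$-hypersurface $\{1+y=0\}$ of $X'\times\PP^1$, so $w(X')=\sigma(X')\qf1$. The first formula follows.

The integers $\sigma$ satisfy the same relation. Indeed they are Chern numbers depending only on $\Sigma$ and the polytopes, and over $\CC$ the invariant $\sigma$ extends to a ring homomorphism on the Grothendieck ring of varieties, with value $-1$ on the affine line. Theorem~\ref{thm:prim} now gives the last assertion.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Two lemmas on quadratic forms}

The first lemma is a version of the classical Stickelberger congruence for discriminants.

\begin{lem}\label{lem:det}
Let $r$ be even, let $B$ be an $r\times r$ matrix of indeterminates and $\mu$ a column of indeterminates. Put $E=B+B^t$. There are integer polynomials $P,Q,R$ such that
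\[
\det E=(-1)^{r/2}P^2+4Q,\qquad \det(E+\mu\mu^t)=\det E+2R .
\]
\end{lem}

\begin{proof}
The matrix $J=B-B^t$ is alternating of even size. So $\det J=P^2$, where $P$ is its Pfaffian, and its adjugate $\adj J$ is alternating. Hence
\[
2\tr(\adj(J)B^t)=-\tr(\adj(J)J)=-rP^2 .
\]
From $E=J+2B^t$ we get $\det E\equiv(1-r)P^2\equiv(-1)^{r/2}P^2$ modulo $4$. Finally $\det(E+\mu\mu^t)-\det E=\mu^t\adj(E)\mu$, which is congruent modulo $2$ to $\mu^t\adj(J)\mu=0$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $\operatorname{char}k=2$. Let $A^\circ$ be a finite \'etale $\OO$-algebra and $A=A^\circ\otimes K$. Let $a=1+2y$ and $a'=1+2y'$, where $y,y'\in A^\circ$ are congruent modulo $\mm A^\circ$. If $\Tr a\equiv\Tr a'$ modulo $4\mm$, then $\Tr_A\qf a=\Tr_A\qf{a'}$ in $W(K)$.
\end{lem}

\begin{proof}
Adding if necessary a factor $\OO$ on which $y=y'=0$, we may assume that the rank $r$ of $A^\circ$ is odd. Then $\alpha=\Tr a$ is a unit. So the unimodular form $\Tr(ax^2)$ is the orthogonal sum of $\qf\alpha$, spanned by $1$, and of a unimodular form $\beta$ on $A^\circ/\OO$, given by
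\[
\alpha\,\beta(x,x)=\Tr(a)\Tr(ax^2)-\Tr(ax)^2 .
\]
For $y=0$ this equals $(r-1)\Tr(x^2)-2s_2(x)$, where $s_2(x)$ is the second elementary symmetric function of the eigenvalues of $x$. Every term involving $y$ carries a factor $2$. Thus $\alpha\beta(x,x)=2q_y(x)$, where $q_y$ is a quadratic form whose coefficients are polynomials over $\OO$ in the coordinates of $y$. Its polar form is $\alpha\beta$, so it is nondegenerate.

The nondegenerate quadratic forms $q_y$ and $q_{y'}$ agree modulo $\mm$. The scheme of isometries between them is smooth and $\OO$ is henselian, so they are isometric. Moreover $\Tr a'/\Tr a=1+4\epsilon$ with $\epsilon\in\mm$. This equals $(1+2s)^2$, where $s^2+s=\epsilon$ is solved by Hensel's lemma. So the two summands for $a$ are isometric to those for $a'$.
\end{proof}

\subsection{A formula for the sum of the inverse Hessians}

The next lemma rests on the fact that the product of the roots of a system of equations is governed by the facets of the Newton polytope (compare \cite{PS}). Its proof uses Lemma~\ref{lem:crit} but not Lemma~\ref{lem:hess}.

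\begin{lem}\label{lem:vieta}
In the situation of Lemma~\ref{lem:crit}, assume that $\operatorname{char}K=0$ and $\dim\Delta=d$. Then
\[
\sum_{\xi\in\Psi^{-1}(m,0)}H(\xi)^{-1}=\sum_T\vol(T)\,H_T^{-1},
\]
where the first sum is over $\overline K$-points.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of coefficient vectors $c=(c_u)_{u\in\mathcal A}$ such that, for every face $F$ of $\Delta$ including $\Delta$, the map $\sum_{u\in F}c_u\xi^{\bar u}\bar u$ has no zero in the torus. This condition says that $d+1$ sections of $L$ have no common zero on $X$, so $\mathcal B$ is open in an affine space over $\QQ$. By \eqref{eq:val} it contains the coefficients of every tame $T$-polynomial for $\tau$. For each facet $\Gamma$ of $\Delta$, let $\ell_\Gamma$ be a nonzero linear form on $\QQ^{d+1}$ vanishing on the $\bar u$ with $u\in\Gamma$. Let $\mathcal U\subset\mathbb A^{d+1}$ be the complement of the hyperplanes $\ell_\Gamma=0$. By admissibility $(m,0)\in\mathcal U$.

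We claim that the map $(c,\xi)\mapsto(c,\Psi_c(\xi))$ is proper over $\mathcal B\times\mathcal U$. Let $(c,v)$ be a point of $\mathcal B\times\mathcal U$ over a discrete valuation ring, and let $\xi$ satisfy $\Psi_c(\xi)=v$ over its fraction field. Let $y\in\ZZ^{d+1}$ be the valuation of $\xi$, and let $F$ be the face of $\Delta$ on which $y\cdot\bar u$ is minimal. Since the reduction of $c$ lies in $\mathcal B$, this minimum is the least valuation of a coordinate of $v$, namely $0$. If $F$ were contained in a facet $\Gamma$, then $\ell_\Gamma(v)$ would have positive valuation, which is excluded. So $F=\Delta$ and $y=0$. This proves the claim.

Over $\mathcal B\times\mathcal U$ the map is thus proper and affine, hence finite. It is flat, since source and target are smooth of the same dimension. So the norm $\mathcal N_j$ of the coordinate $\xi_j$ is an invertible function on $\mathcal B\times\mathcal U$. By unique factorization it is a function of $c$ times a function of $v$. Therefore $\partial\log\mathcal N_j/\partial v_i$ does not depend on $c$. Where the fibre is \'etale we have $dv=H\,d\log\xi$, so this derivative is the $(j,i)$ entry of $\sum_\xi H(\xi)^{-1}$.

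We may therefore compute the left-hand side of the lemma with the polynomial $\sum t^{\nu(u)}x^u$ over $K((t))$. For the $t$-adic valuation this is a tame $T$-polynomial, and $m$ is still admissible. By Lemma~\ref{lem:crit} the sum is congruent modulo $t$ to $\sum_T\vol(T)H_T^{-1}$. Both matrices have entries in $K$, so they are equal.
\end{proof}

\end{document}
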